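\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dav}{{d_{\mathrm{av}}}}
\newcommand{\lcr}{\lambda_{\mathrm{cr}}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dispersion management solitons via the ambiguity function]
{Existence thresholds for dispersion management solitons via the ambiguity function}
\author{Claude}
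\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the threshold theorems of Choi, Hundertmark, and Lee on
the existence of dispersion management solitons with general nonlinearities.
Positive and zero average dispersion are handled together. Compactness of
minimizing sequences comes from one splitting property of the nonlocal
nonlinearity, which excludes both vanishing and dichotomy and is proved by applying
Plancherel's theorem to the ambiguity function. The only dispersive estimate
quoted is the classical Strichartz inequality. The argument also removes the
support condition on the density associated with the dispersion profile and
reaches the endpoint of its integrability condition.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{The variational problems}
This paper is about the constrained minimization problem
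\begin{equation}\label{eq:min}
  E_\lambda\coloneqq\inf\big\{H(f):\ f\in X,\ \|f\|^2=\lambda\big\},\qquad\lambda>0,
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\R)$ and $H=K-N$ with
\[
  K(f)\coloneqq\frac{\dav}{2}\|f'\|^2,\qquad
  N(f)\coloneqq\iint_{\R^2}V(|T_rf(x)|)\,dx\,\psi(r)dr .
\]
Here $T_r=e^{ir\partial_x^2}$, $\psi$ is a probability density on $\R$, and
$\dav\ge0$ is the average dispersion. For $\dav>0$ we take $X=H^1(\R)$. For $\dav=0$
we take $X=L^2(\R)$ and $K=0$. Minimizers describe pulses in dispersion managed
fibers, see Section~\ref{sec:optics}. The obstacle to finding them is that $H$ is
invariant under translations and, if $\dav=0$, under the boosts
$f\mapsto e^{ivx}f$ as well.

For the Kerr potential $V(a)=a^4$ and $\dav>0$, minimizers were found by
Zharnitsky, Grenier, Jones, and Turitsyn \cite{ZGJT} with Lions' concentration
compactness principle \cite{Lions}. Kunze \cite{Kunze} settled the case $\dav=0$ by
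using that principle twice, in frequency and in space, and Hundertmark and Lee
\cite{HL} later gave a direct tightness argument. General potentials were treated
by Choi, Hundertmark, and Lee \cite{CHL}, and saturated ones in \cite{HLRZ}. The
proof in \cite{CHL} cuts a function into pieces that are far apart in space or in
frequency. Their interaction is controlled by fractional bilinear estimates, a
pseudoconformal duality, and space-time bounds for coherent states.

For pure powers and $\dav>0$ there is a shorter route through the Brezis--Lieb
lemma \cite{BL}, carried out in two dimensions by Choi and Lee \cite{CL}. It relies
on the local compactness of the embedding $H^1\subset L^2$, which is not available
when $\dav=0$. The usual substitute would be a refined Strichartz inequality or a
profile decomposition, as in \cite{CK}, together with local smoothing. The proof
below needs none of these tools.

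The potential $V:[0,\infty)\to\R$ is always continuous, differentiable on
$(0,\infty)$, and zero at the origin. We use the hypotheses of \cite{CHL}, writing
$\lesssim$ for an inequality up to a constant factor.
\begin{itemize}
\item[\textbf{A1})] $|V'(a)|\lesssim a^{\gamma_1-1}+a^{\gamma_2-1}$ for $a>0$, with
  exponents $2<\gamma_1\le\gamma_2$.
\item[\textbf{A2})] $aV'(a)\ge\gamma_0V(a)$ for $a>0$, with an exponent $\gamma_0>2$.
\item[\textbf{A3})] $V(a_0)>0$ at some point $a_0>0$.
\item[\textbf{A4})] On some interval $(0,a_1]$ one has $V>0$ and, if $\dav>0$, even
  $V(a)\gtrsim a^{\kappa_0}$ with $2<\kappa_0<6$.
\end{itemize}
Note that $V$ may change sign.

\begin{theorem}[Positive average dispersion]\label{thm:positive}
Let $\dav>0$, let {\rm A1--A3} hold with $\gamma_2<10$, and let $\psi\in L^p$ for
$p=\max\{1,\frac4{10-\gamma_2}\}$. Then there is $\lcr\in[0,\infty)$ with the
following properties.
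\begin{enumerate}
\item $E_\lambda=0$ if $0<\lambda<\lcr$, and $-\infty<E_\lambda<0$ if $\lambda>\lcr$.
\item The infimum \eqref{eq:min} is not attained for $0<\lambda<\lcr$. Moreover,
  $\gamma_1\ge6$ implies $\lcr>0$.
\item For $\lambda>\lcr$, each minimizing sequence becomes relatively compact in
  $H^1(\R)$, hence in $L^2(\R)$, after suitable translations. Minimizers exist, and
  each of them solves \eqref{eq:GT} weakly with some $\omega<2E_\lambda/\lambda<0$.
\item {\rm A4} implies $\lcr=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Zero average dispersion]\label{thm:zero}
Let $\dav=0$, let {\rm A1--A3} hold with $\gamma_2<6$, and let $\psi\in L^p$ for
$p=\frac4{6-\gamma_2}$. Then there is $\lcr\in[0,\infty)$ with the following
properties.
\begin{enumerate}
\item $E_\lambda=0$ if $0<\lambda<\lcr$, and $-\infty<E_\lambda<0$ if $\lambda>\lcr$.
\item For $\lambda>\lcr$, each minimizing sequence becomes relatively compact in
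  $L^2(\R)$ after suitable translations and boosts. Minimizers exist, and each of
  them solves \eqref{eq:GT} weakly with some $\omega<2E_\lambda/\lambda<0$.
\item {\rm A4} implies $\lcr=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
These statements contain the main results of \cite{CHL}, Theorems 1.2 and 1.4
there. In that paper $\psi$ has compact support, and the exponents
$\frac4{10-\gamma_2}$ and $\frac4{6-\gamma_2}$ are increased by some $\delta>0$.
Such a density satisfies our hypotheses, since $L^1\cap L^s\subset L^p$ for $s\ge p$.
\end{remark}

The proof is built on the cross-ambiguity function
\begin{equation}\label{eq:A}
  A(f,h)(y,v)\coloneqq\la f,G_{y,v}h\ra,\qquad G_{y,v}h(x)\coloneqq e^{ivx}h(x-y),
\end{equation}
where $\la f,h\ra=\int\ol fh\,dx$. Proposition~\ref{prop:splitting} says that for
bounded sequences in $X$,
\begin{equation}\label{eq:idea}
  A(f_n,h_n)\to0\ \text{ a.e.}\quad\Longrightarrow\quad
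  N(f_n+h_n)-N(f_n)-N(h_n)\to0 .
\end{equation}
We use this twice. If one sequence is constant and the other tends weakly to zero,
the hypothesis holds trivially, and the energy splits along weak limits. If
$h_n=-f_n$, the conclusion reads $N(f_n)\to0$, and this shows that a sequence with
negative limiting energy has a nonzero weak limit modulo the symmetries. Strict
subadditivity (Section~\ref{sec:subadditivity}) then gives compactness
(Section~\ref{sec:existence}), and the theorems follow in
Section~\ref{sec:threshold}.

Several ingredients are borrowed, although we prove them here. The scheme of
combining a nonzero weak limit with splitting and subadditivity goes back to Lieb,
Brezis, and Lions \cite{Lieb,BL,Lions}. The a priori bound \eqref{eq:apriori}, the
scaling argument of Proposition~\ref{prop:scaling}, and the bound on $\omega$ are
from \cite{CHL}. The identities in Lemma~\ref{lem:ambiguity} are classical in
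time-frequency analysis and optics \cite{Groechenig,Papoulis,Sussman}, and the
change of variables in Lemma~\ref{lem:bilinear} is the one behind the bilinear
identity of Ozawa and Tsutsumi \cite{OT}. Nicola, Romero, and Trapasso \cite{NRT}
maximized local norms of $A(f,f)$ by a profile decomposition with respect to the
$G_{y,v}$. Our inequality \eqref{eq:window} is an elementary version of the estimate
from \cite{CN} on which they rely. What we have not found in the literature is
\eqref{eq:idea} and its use for the problem \eqref{eq:min}.

\subsection{The link with fiber optics}\label{sec:optics}
Put $P(z)\coloneqq V'(|z|)z/|z|$ for $z\ne0$ and $P(0)\coloneqq0$. A pulse in a
dispersion managed fiber is modeled by
$i\partial_tu=-d(t)\partial_x^2u-P(u)$ with $d(t)=\dav+\veps^{-1}d_0(t/\veps)$, where
$d_0$ is periodic with mean zero. Averaging for small $\veps$, as proposed by Gabitov
and Turitsyn \cite{GT}, leads to an autonomous equation whose standing waves
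$e^{-i\omega t}f$ satisfy
\begin{equation}\label{eq:GT}
  \omega f=-\dav f''-\int_\R T_r^{-1}\big[P(T_rf)\big]\,\psi(r)dr .
\end{equation}
In this setting $\psi$ is the density of the distribution of $\int_0^td_0(s)\,ds$ for
$t$ uniform over one period. See \cite[Section 1.2]{CHL} for the derivation. We call
$f\in X$ a weak solution of \eqref{eq:GT} if, for all $h\in X$,
\begin{equation}\label{eq:weak}
  \omega\la h,f\ra=\ell_f(h)\coloneqq
  \dav\la h',f'\ra-\iint_{\R^2}\ol{T_rh}\,P(T_rf)\,dx\,\psi dr ,
\end{equation}
the first term being absent when $\dav=0$.

\section{Nonlinear estimates}\label{sec:estimates}

To treat both cases at once, set $q\coloneqq10$ if $\dav>0$ and $q\coloneqq6$ if
$\dav=0$. From now on A1 and A2 are in force, and
\[
  2<\gamma_1\le\gamma_2<q,\qquad
  \psi\in L^p\ \text{ with }\ p=\max\Big\{1,\frac4{q-\gamma_2}\Big\}.
\]
By A1 and the mean value theorem,
\begin{equation}\label{eq:W}
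  |V(a)|+a|V'(a)|\lesssim W(a)\coloneqq a^{\gamma_1}+a^{\gamma_2}.
\end{equation}
We truncate the density by $\psi_M\coloneqq\min\{\psi,M\}$, $M\ge1$. Since $p<\infty$,
\[
  \rho_M\coloneqq\|\psi-\psi_M\|_{L^1}+\|\psi-\psi_M\|_{L^p}\to0
  \quad\text{as }M\to\infty .
\]
Double integrals are over $\R^2$ unless indicated otherwise.

\subsection{Linear and bilinear estimates}
We use two standard facts. The first is the Strichartz inequality \cite{Strichartz},
$\iint|T_rf|^6\,dxdr\lesssim\|f\|^6$ for $f\in L^2(\R)$. The second is the
one-dimensional Sobolev inequality $\|h\|_{L^\infty}^2\le\|h\|\|h'\|$, which gives
\begin{equation}\label{eq:sup}
  \sup_{r\in\R}\|T_rf\|_{L^\infty}^2\le\|f\|\|f'\|\qquad\text{for }f\in H^1(\R).
\end{equation}

\begin{lemma}[A priori bounds]\label{lem:apriori}
If $w\ge0$ is measurable, $\kappa\ge0$, and $2\le\gamma-\kappa\le6$, then
\begin{equation}\label{eq:apriori}
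  \iint|T_rf|^\gamma\,dx\,w(r)dr\lesssim
  \|w\|_{L^{4/(6-\gamma+\kappa)}}\|f'\|^{\kappa/2}\|f\|^{\gamma-\kappa/2}
\end{equation}
for $f\in H^1(\R)$, and for $f\in L^2(\R)$ when $\kappa=0$. In particular, for
$f\in X$ with $\|f\|^2\le\lambda$ and $0\le w\in L^1\cap L^p$,
\begin{align}
  \iint|T_rf|^q\,dxdr&\le C_\lambda\big(1+K(f)\big),\label{eq:critical}\\
  \iint W(|T_rf|)\,dx\,wdr&\le
  C_\lambda\big(\|w\|_{L^1}+\|w\|_{L^p}\big)\big(1+K(f)\big).\label{eq:subcritical}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:sup} it suffices to prove \eqref{eq:apriori} for $\kappa=0$. The cases
$\gamma=2$ and $\gamma=6$ are unitarity and the Strichartz inequality. The others
follow from these and H\"older's inequality, because
\[
  |T_rf|^\gamma w=\big(|T_rf|^2w^{\frac4{6-\gamma}}\big)^{\frac{6-\gamma}4}
  \big(|T_rf|^6\big)^{\frac{\gamma-2}4}.
\]
For \eqref{eq:critical} take $\gamma=q$, $\kappa=q-6$, and $w=1$. For
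\eqref{eq:subcritical} take $\gamma=\gamma_j$ and $\kappa=\min\{\gamma_j-2,q-6\}$, so
that $\frac4{6-\gamma+\kappa}=\max\{1,\frac4{q-\gamma_j}\}\in[1,p]$. Each time
$\kappa\le4$, and $\kappa=0$ if $\dav=0$. Hence $\|f'\|^{\kappa/2}\lesssim1+K(f)$.
\end{proof}

Thus $N$ is finite on $X$. The ambiguity function \eqref{eq:A} is continuous and
satisfies $|A(f,h)|\le\|f\|\|h\|$. We need three more of its properties. Their short
proofs, by Plancherel's theorem, are in Appendix~\ref{sec:appendix}.

\begin{lemma}[Identities for the ambiguity function]\label{lem:ambiguity}
For $f,h\in L^2(\R)$ and $r\in\R$,
\begin{align}
  \iint|A(f,h)|^2\,dydv&=2\pi\|f\|^2\|h\|^2,\label{eq:Moyal}\\
  \int_\R|A(f,h)(-2rv,v)|^2\,dv&=2\pi\int_\R|T_rf\,T_rh|^2\,dx,\label{eq:slice}\\
  \iint|A(f,h)|^4\,dydv&=\iint|A(f,f)|^2|A(h,h)|^2\,dydv.\label{eq:Sussman}
\end{align}
\end{lemma}

\begin{lemma}[Decay of the interaction]\label{lem:bilinear}
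Let $(f_n)$ and $(h_n)$ be bounded in $L^2(\R)$, and suppose that $A(f_n,h_n)\to0$
almost everywhere in $\R^2$. Then, for each $M$,
\[
  \iint|T_rf_n\,T_rh_n|^2\,dx\,\psi_Mdr\to0 .
\]
\end{lemma}

\begin{proof}
Write $A_n=A(f_n,h_n)$. The map $(r,v)\mapsto(-2rv,v)$ is a diffeomorphism of
$\{v\neq0\}$ whose Jacobian has modulus $2|v|$. We apply \eqref{eq:slice} and make
this change of variables in the region $|v|>R$. This gives
\[
  2\pi\iint|T_rf_n\,T_rh_n|^2\,dx\,\psi_Mdr
  \le\iint_{|v|\le R}|A_n(-2rv,v)|^2\,dv\,\psi dr+\frac{M}{2R}\iint|A_n|^2\,dydv .
\]
The functions $A_n(-2rv,v)$ are uniformly bounded and tend to zero for almost every
$(r,v)$. So the first term on the right tends to zero by dominated convergence. By
\eqref{eq:Moyal} the second is $O(M/R)$, uniformly in $n$. Let $n\to\infty$ and then
$R\to\infty$.
\end{proof}

\subsection{Splitting and vanishing of the nonlocal nonlinearity}

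\begin{proposition}[Splitting]\label{prop:splitting}
Let $(f_n)$ and $(h_n)$ be bounded in $X$, and suppose that $A(f_n,h_n)\to0$ almost
everywhere in $\R^2$. Then
\[
  N(f_n+h_n)-N(f_n)-N(h_n)\to0 .
\]
\end{proposition}

\begin{proof}
For $z,\zeta\in\C$ put $\Phi(z,\zeta)\coloneqq|V(|z+\zeta|)-V(|z|)-V(|\zeta|)|$. This
function is continuous and vanishes where $z\zeta=0$, and \eqref{eq:W} gives
\begin{equation}\label{eq:Phi1}
  \Phi(z,\zeta)\lesssim W(|z|)+W(|\zeta|).
\end{equation}
For each $\veps>0$ there is $C_\veps$ such that
\begin{equation}\label{eq:Phi2}
  \Phi(z,\zeta)\le\veps\big(|z|^2+|\zeta|^2+|z|^q+|\zeta|^q\big)+C_\veps|z\zeta|^2 .
\end{equation}
Indeed, consider the points $(z,\zeta)\ne(0,0)$ at which $\Phi$ is at least as large
as the first term on the right. By \eqref{eq:Phi1} and $2<\gamma_1\le\gamma_2<q$, they
stay away from $0$ and from infinity, so they form a compact set. This set does not
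meet $\{z\zeta=0\}$, so $\Phi/|z\zeta|^2$ is bounded on it.

Now write $\psi=(\psi-\psi_M)+\psi_M$. Use \eqref{eq:Phi1} and \eqref{eq:subcritical}
for the first part, and \eqref{eq:Phi2}, unitarity, and \eqref{eq:critical} for the
second. We obtain
\[
  \iint\Phi(T_rf_n,T_rh_n)\,dx\,\psi dr
  \le C(\rho_M+\veps M)+C_\veps\iint|T_rf_n\,T_rh_n|^2\,dx\,\psi_Mdr ,
\]
with $C$ independent of $n$, $\veps$, and $M$. The last integral tends to zero by
Lemma~\ref{lem:bilinear}. Let $n\to\infty$, then $\veps\to0$, and finally $M\to\infty$.
\end{proof}

Fix the Gaussian $g(x)\coloneqq\pi^{-1/4}e^{-x^2/2}$. It has $\|g\|=1$ and
$|A(g,g)(y,v)|=e^{-(y^2+v^2)/4}$.

\begin{corollary}[Vanishing]\label{cor:vanishing}
If $(f_n)$ is bounded in $X$ and $\sup_{\R^2}|A(f_n,g)|\to0$, then $N(f_n)\to0$.
\end{corollary}

\begin{proof}
By \eqref{eq:Sussman} and \eqref{eq:Moyal},
\begin{equation}\label{eq:window}
  \iint e^{-(y^2+v^2)/2}|A(f_n,f_n)|^2\,dydv=\iint|A(f_n,g)|^4\,dydv
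  \le2\pi\|f_n\|^2\sup_{\R^2}|A(f_n,g)|^2 .
\end{equation}
So every subsequence has a further subsequence along which $A(f_n,f_n)\to0$ almost
everywhere. Along it, Proposition~\ref{prop:splitting} with $h_n=-f_n$ gives
$-2N(f_n)\to0$.
\end{proof}

\section{Bounds and strict subadditivity for the energy}\label{sec:subadditivity}

\begin{lemma}\label{lem:energy}
For every $\lambda>0$ one has $-\infty<E_\lambda\le0$, and minimizing sequences for
\eqref{eq:min} are bounded in $X$.
\end{lemma}

\begin{proof}
Let $\|f\|^2=\lambda$. By \eqref{eq:W}, for each $\veps>0$ we have
$|V(a)|\le\veps a^q+C_\veps a^2$. Splitting $\psi$ as above and using
Lemma~\ref{lem:apriori}, we get
\[
  |N(f)|\le C(\rho_M+\veps M)\big(1+K(f)\big)+C_\veps\lambda ,
\]
with $C$ independent of $f$, $\veps$, and $M$. Choose $M$ and then $\veps$ so that
$C(\rho_M+\veps M)\le\frac12$. Then $H(f)\ge\frac12K(f)-\frac12-C_\veps\lambda$. This
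shows that $E_\lambda>-\infty$ and that minimizing sequences are bounded.

For the upper bound, fix $\varphi\in H^1(\R)$ with $\|\varphi\|^2=\lambda$ and set
$\varphi_L\coloneqq L^{-1/2}\varphi(\cdot/L)$. By scaling and \eqref{eq:sup},
\begin{equation}\label{eq:spread}
  \|\varphi_L\|^2=\lambda,\qquad K(\varphi_L)=L^{-2}K(\varphi),\qquad
  \sup_{r\in\R}\|T_r\varphi_L\|_{L^\infty}\lesssim L^{-1/2}.
\end{equation}
Since $V(a)=o(a^2)$ as $a\to0$, it follows that $H(\varphi_L)\to0$ as $L\to\infty$.
\end{proof}

\begin{proposition}[Scaling]\label{prop:scaling}
For $f\in X$ and $t\ge1$,
\begin{equation}\label{eq:scaling}
  H(tf)\le t^2K(f)-t^{\gamma_0}N(f)\le t^{\gamma_0}H(f).
\end{equation}
Consequently,
\begin{equation}\label{eq:lower}
  H(f)\ge\big(\|f\|^2/\lambda\big)^{\gamma_0/2}E_\lambda
  \qquad\text{whenever }\|f\|^2\le\lambda .
\end{equation}
\end{proposition}

\begin{proof}
By A2, $t\mapsto t^{-\gamma_0}V(ta)$ has a nonnegative derivative. Hence
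$N(tf)\ge t^{\gamma_0}N(f)$ for $t\ge1$, and \eqref{eq:scaling} follows because
$K\ge0$. For $f\ne0$ the choice $t=\sqrt\lambda/\|f\|$ gives \eqref{eq:lower}, and the
case $f=0$ is trivial.
\end{proof}

When $E_\lambda<0$, the bound \eqref{eq:lower} is a quantitative form of strict
subadditivity, since $\theta^{\gamma_0/2}+(1-\theta)^{\gamma_0/2}<1$ for $0<\theta<1$.

\section{Existence of minimizers}\label{sec:existence}

\begin{theorem}\label{thm:existence}
Suppose that $E_\lambda<0$. Then each minimizing sequence for \eqref{eq:min} becomes
relatively compact in $X$ after suitable translations and, if $\dav=0$, boosts. Its
limit points are minimizers. Every minimizer is a weak solution of \eqref{eq:GT}
with some $\omega<2E_\lambda/\lambda$.
\end{theorem}

\begin{proof}
Let $(f_n)$ be a minimizing sequence. It is bounded in $X$ by Lemma~\ref{lem:energy}.

\emph{Step 1: Fixing the symmetries.}
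We have $N(f_n)\ge-H(f_n)\to-E_\lambda>0$. By Corollary~\ref{cor:vanishing}, no
subsequence of $\sup|A(f_n,g)|$ tends to zero. So there are $c>0$ and points
$(y_n,v_n)$ such that
\[
  |\la f_n,G_{y_n,v_n}g\ra|\ge c\qquad\text{for all large }n .
\]
By \eqref{eq:Galilei} below, translations and boosts leave $N$ unchanged. After
translating $f_n$ we may assume that $y_n=0$. If $\dav=0$, a boost also makes
$v_n=0$. If $\dav>0$, an integration by parts gives
$c|v_n|\le\|f_n'\|\|g\|+\|f_n\|\|g'\|$ for large $n$. In both cases $(v_n)$ is now
bounded.

\emph{Step 2: Convergence.}
Any subsequence has a further subsequence along which $v_n\to v$ and
$f_n\rightharpoonup f$ weakly in $X$. Then $|\la f,G_{0,v}g\ra|\ge c$, so that
$\theta\coloneqq\|f\|^2/\lambda\in(0,1]$. Put $h_n\coloneqq f_n-f$. Weak convergence
gives
\[
  \|h_n\|^2\to(1-\theta)\lambda<\lambda,\qquad K(f_n)-K(f)-K(h_n)\to0 ,
\]
and also $A(h_n,f)(y,v)=\la h_n,G_{y,v}f\ra\to0$ at every point of $\R^2$. Thus
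Proposition~\ref{prop:splitting} applies to $h_n$ and the constant sequence $f$.
Together with \eqref{eq:lower} it yields
\[
  E_\lambda=H(f)+\lim_{n\to\infty}H(h_n)
  \ge\theta^{\gamma_0/2}E_\lambda+(1-\theta)^{\gamma_0/2}E_\lambda .
\]
Since $E_\lambda<0$ and $\gamma_0>2$, this forces $\theta=1$, that is, $h_n\to0$ in
$L^2$. The two lower bounds just used then read $H(f)\ge E_\lambda$ and
$\lim H(h_n)\ge0$, and both must be equalities. So $f$ is a minimizer. Finally,
$|A(h_n,g)|\le\|h_n\|$ and Corollary~\ref{cor:vanishing} give $N(h_n)\to0$. Hence
$K(h_n)\to0$, and $f_n\to f$ in $X$.

\emph{Step 3: The equation.}
Let $f$ be any minimizer and $h\in X$. For small real $t$ put
$u_t\coloneqq\sqrt\lambda\,(f+th)/\|f+th\|$, so that
\[
  u_0=f,\qquad\partial_tu_t\big|_{t=0}=h-\lambda^{-1}\re\la h,f\ra f .
\]
The map $z\mapsto V(|z|)$ is real differentiable on all of $\C$, with differential
$\zeta\mapsto\re(\ol\zeta P(z))$. By A1,
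$|\partial_tV(|T_ru_t|)|\lesssim W(|T_rf|)+W(|T_rh|)$ for small $t$, and this bound is
integrable against $dx\,\psi dr$ by \eqref{eq:subcritical}. So we may differentiate
under the integral sign. With $\ell_f$ from \eqref{eq:weak} and the real number
$\omega\coloneqq\ell_f(f)/\lambda$, we find
\[
  0=\partial_tH(u_t)\big|_{t=0}=\re\big(\ell_f(h)-\omega\la h,f\ra\big).
\]
Applying this to $h$ and to $ih$ gives \eqref{eq:weak}. By A2 and
$N(f)\ge-E_\lambda>0$,
\[
  \omega\lambda=\ell_f(f)\le2K(f)-\gamma_0N(f)
  =2E_\lambda-(\gamma_0-2)N(f)<2E_\lambda .\qedhere
\]
\end{proof}

\section{The threshold}\label{sec:threshold}

It remains to decide when $E_\lambda<0$. For this we use slowly varying functions,
on which $T_r$ has little effect.

\begin{lemma}\label{lem:slow}
For $\varphi\in H^1(\R)$,
\[
  \lim_{L\to\infty}L^{-1}N\big(\varphi(\cdot/L)\big)=\int_\R V(|\varphi|)\,dx .
\]
The same holds with $V(a)$ replaced on both sides by $a^\gamma$, for any $\gamma\ge2$.
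\end{lemma}

\begin{proof}
By scaling, $L^{-1}N(\varphi(\cdot/L))=\iint V(|T_{r/L^2}\varphi|)\,dx\,\psi dr$. By
\eqref{eq:sup} only a bounded range of arguments of $V$ occurs. On this range A1
gives $|V(a)-V(b)|\lesssim(a+b)|a-b|$, and $a^\gamma$ obeys the same bound. So the
difference from $\int V(|\varphi|)\,dx$ is at most a constant times
$\|\varphi\|\int\|T_{r/L^2}\varphi-\varphi\|\,\psi dr$, which tends to zero by
dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:positive} and \ref{thm:zero}]
Define $\lcr\coloneqq\inf\{\lambda>0:\ E_\lambda<0\}$. By \eqref{eq:scaling},
$E_\lambda<0$ implies $E_{\lambda'}<0$ for all $\lambda'\ge\lambda$. With
Lemma~\ref{lem:energy} this proves (i) in both theorems.
Theorem~\ref{thm:existence} then gives all the assertions about $\lambda>\lcr$. Four
claims are left.

\emph{The threshold is finite.}
With $a_0$ from A3, let $\varphi$ be the trapezoid function that equals $a_0$ on
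$[0,R]$, vanishes outside $[-1,R+1]$, and is linear in between. For large $R$,
\[
  \int_\R V(|\varphi|)\,dx\ge RV(a_0)-2\max_{[0,a_0]}|V|>0 .
\]
Since $K(\varphi(\cdot/L))=L^{-1}K(\varphi)$, Lemma~\ref{lem:slow} shows that
$H(\varphi(\cdot/L))<0$ for large $L$. Hence $\lcr<\infty$.

\emph{Under {\rm A4} the threshold is zero.}
Given $\lambda>0$, take $\varphi_L$ as in \eqref{eq:spread}, with $L$ so large that
$|T_r\varphi_L|\le a_1$ everywhere. If $\dav=0$, then
$H(\varphi_L)=-N(\varphi_L)<0$. If $\dav>0$, then A4 and Lemma~\ref{lem:slow} with
$\gamma=\kappa_0$ give
\[
  N(\varphi_L)\gtrsim\iint|T_r\varphi_L|^{\kappa_0}\,dx\,\psi dr
  \gtrsim L^{1-\kappa_0/2}
\]
for large $L$. As $\kappa_0<6$, this eventually exceeds
$K(\varphi_L)=L^{-2}K(\varphi)$. In both cases $E_\lambda<0$.

\emph{If $\dav>0$, there is no minimizer below the threshold.}
A minimizer $f$ for some $\lambda<\lcr$ would have $H(f)=0$, that is,
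$N(f)=K(f)>0$. By \eqref{eq:scaling}, $H(tf)\le(t^2-t^{\gamma_0})K(f)<0$ for all
$t>1$. This contradicts $E_{t^2\lambda}=0$ for $t$ close to $1$.

\emph{If $\dav>0$ and $\gamma_1\ge6$, the threshold is positive.}
Now \eqref{eq:apriori} applies with $\gamma=\gamma_j$, $\kappa=4$, and $w=\psi$,
because $\frac4{10-\gamma_j}\in[1,p]$. It gives
\[
  |N(f)|\lesssim\|f'\|^2\big(\|f\|^{\gamma_1-2}+\|f\|^{\gamma_2-2}\big).
\]
So $H(f)\ge0$ whenever $\|f\|$ is small enough, and $\lcr>0$.
\end{proof}

\appendix

\section{Galilei transformations and the ambiguity function}\label{sec:appendix}

On the Fourier side $T_r$ is multiplication by $e^{-ir\eta^2}$. Expanding
$(\eta+v)^2$ gives the Galilei covariance
\begin{equation}\label{eq:Galilei}
  T_rG_{y,v}=e^{-irv^2}G_{y+2rv,v}T_r .
\end{equation}
In particular $|T_rG_{y,v}f(x)|=|T_rf(x-y-2rv)|$, and therefore $N(G_{y,v}f)=N(f)$.

\begin{proof}[Proof of Lemma \ref{lem:ambiguity}]
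We use Plancherel's theorem in the form
\begin{equation}\label{eq:Plancherel}
  \int_\R\Big|\int_\R e^{ivx}F(x)\,dx\Big|^2dv=2\pi\int_\R|F|^2\,dx
  \qquad\text{for }F\in L^1(\R),
\end{equation}
where both sides may be infinite.

For \eqref{eq:Moyal}, apply \eqref{eq:Plancherel} to $F(x)=\ol{f(x)}h(x-y)$ and
integrate in $y$.

For \eqref{eq:slice}, apply it to $F=\ol{T_rf}\,T_rh$. By \eqref{eq:Galilei} with
$y=-2rv$,
\[
  \int_\R e^{ivx}F(x)\,dx=\la T_rf,G_{0,v}T_rh\ra
  =e^{irv^2}\la T_rf,T_rG_{-2rv,v}h\ra=e^{irv^2}A(f,h)(-2rv,v).
\]

For \eqref{eq:Sussman}, consider
\[
  B(y,a)\coloneqq\int_\R\ol{f(x)}\,f(x-a)\,h(x-y)\,\ol{h(x-y-a)}\,dx .
\]
By the Cauchy--Schwarz inequality, the integrand is integrable in $(x,a)$ for each
$y$, and in $(x,y)$ for each $a$. So Fubini's theorem gives
\begin{align*}
  \int_\R e^{iva}B(y,a)\,da&=|A(f,h)(y,v)|^2,\\
  \int_\R e^{ivy}B(y,a)\,dy&=A(f,f)(a,v)\,\ol{A(h,h)(a,v)} .
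\end{align*}
By \eqref{eq:Plancherel}, each side of \eqref{eq:Sussman} equals
$2\pi\iint|B|^2\,dyda$.
\end{proof}

\end{document}
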